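\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dirac}{\boldsymbol{\delta}}

\begin{document}

\title{A short construction of fundamental solutions\\ for nonsmooth H\"{o}rmander's operators\thanks{\textbf{AMS Classification}: 35A08, 35A17, 35H20. \textbf{Keywords}: nonsmooth vector fields, fundamental solution, local solvability, Schauder estimates.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $L=\sum_{i=1}^nX_i^2+X_0$ be built on H\"{o}rmander's vector fields of step $r$ whose commutators of top weight are merely H\"{o}lder continuous. Bramanti, Brandolini, Manfredini and Pedroni constructed a local fundamental solution of $L$. Assuming one more derivative of the coefficients, they also obtained second order estimates, local solvability and $C_X^{2,\beta}$ bounds. We give a short proof of all these results, which does not need the additional derivative. The parametrix is an integral over scales of push-forwards of a single test function on a free nilpotent group. No lifting theorem, ball-box theorem or theory of singular integrals is used.
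\end{abstract}

\tableofcontents

\section{Introduction}

\textbf{Object and main results}

\noindent Let $X_0,X_1,\dots,X_n$ be real vector fields in a bounded domain $\Omega\subset\R^p$, and let
\[
L=\sum_{i=1}^nX_i^2+X_0 .
\]
If the fields are smooth and satisfy H\"{o}rmander's condition, then $L$ is hypoelliptic \cite{H}, and its local fundamental solutions are controlled by the distance $d$ induced by the fields and by the volume of its balls $B(x,\delta)$; see \cite{Fo,RS,NSW}. In \cite{BBMP}, Bramanti, Brandolini, Manfredini and Pedroni studied the case where $X_1,\dots,X_n\in C^{r-1,\alpha}$, $X_0\in C^{r-2,\alpha}$, and H\"{o}rmander's condition holds at weighted step $r$. These are Assumptions A of \S 2. The aim of this paper is to give a simpler proof of their results.

For a small fixed $R>0$, put
\begin{equation}\label{phi}
\phi_\nu(x,y)=\int_{d(x,y)}^R\frac{\delta^{\nu-1}}{|B(x,\delta)|}\,d\delta .
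\end{equation}
Under Assumptions A we show that every $x_0\in\Omega$ has a neighborhood $U$ carrying a kernel $\gamma$ such that
\[
\int_U\gamma(x,y)L^*\omega(x)\,dx=-\omega(y)\qquad(\omega\in C_0^\infty(U),\ y\in U)
\]
(Thm.~\ref{T1}). Off the diagonal, $\gamma$ and the derivatives below, taken in $x$, are jointly continuous, $L\gamma(\cdot,y)=0$, and for $1\le i,j\le n$
\[
|\gamma|\le C\phi_2,\qquad |X_i\gamma|\le C\phi_1,\qquad
|X_iX_j\gamma|+|X_0\gamma|\le\frac{C}{|B(x,d(x,y))|}.
\]
The functions $X_iX_j\gamma$ and $X_0\gamma$ satisfy the corresponding H\"{o}lder estimates with any exponent $\beta<\alpha$ (Thm.~\ref{T2}). If $X_0\equiv0$, then $\gamma\ge c\phi_2>0$. Finally, for H\"{o}lder continuous $f$ the function $w=-\int_U\gamma(\cdot,y)f(y)\,dy$ is a classical solution of $Lw=f$, and $w\in C^{2,\beta}_{X,loc}(U)$ if $f\in C^\beta_X(U)$ with $\beta<\alpha$ (Thm.~\ref{T3}).

These are the conclusions on $\gamma$ and $w$ of Theorems 4.8, 5.9, 5.17, 5.18 and 5.20 in the arXiv version of \cite{BBMP}. There, all statements involving second derivatives require $X_1,\dots,X_n\in C^{r,\alpha}$ and $X_0\in C^{r-1,\alpha}$. Here they hold under Assumptions A alone.

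\bigskip
\noindent\textbf{Comparison with earlier work}

\noindent To our knowledge, \cite{BBMP} contains the only previous proof for vector fields of general form. It rests on the geometry of nonsmooth fields developed in \cite{BBP}, on the nonsmooth lifting and approximation theorems of \cite{BBP2}, and on the local theory of singular integrals of \cite{BZ}. Its parametrix is frozen at the pole, and so is rough in that variable. The extra derivative and much of the length of the proof serve to overcome this roughness. Our parametrix is made of pieces which are smooth in both variables, and whose derivatives annihilate constants exactly. The only result on subelliptic operators that we quote is the existence, and in the driftless case the positivity, of the homogeneous fundamental solution on a group.

Several ingredients are borrowed. The correction of the parametrix by a Neumann series is Levi's method \cite{Le}, and its use with the functions $\phi_\nu$ comes from \cite{BBMP}. For smooth fields, Kusuoka and Stroock \cite{KS} used the truncated Chen--Fliess series as a submersion from a free nilpotent group, and compared its fibres to estimate densities; see also \cite{GOT}. Densities transported from such a group also appear in \cite{CNSW}. Writing an operator as an integral over scales of smooth kernels is the starting point of the calculi of Debord--Skandalis \cite{DS} and Androulidakis--Mohsen--Yuncken \cite{AMY}. Mollifying coefficients at the scale under consideration is the familiar symbol smoothing \cite{T}. The doubling property, which we recover along the way, is due to \cite{NSW} for smooth fields and to \cite{BBP,MM} for nonsmooth ones. Our contribution is the identity of Proposition~\ref{P:int} for the mollified series, and the deduction of the whole theory from it.

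\bigskip
\noindent\textbf{Strategy and plan}

\noindent After the preliminaries of \S 2, we define in \S 3 a smooth map $\Theta(x,\delta,u)\in\R^p$, where $\delta$ is a scale and $u$ lies in a free nilpotent group. Differentiating $\Theta$ along $\delta X_i$ in $x$ is the same as differentiating it in $u$ along an invariant field plus an error of size $\delta^\alpha$. The flows of these fields give the volume estimates that we need. In \S 4 we push a test function forward by $\Theta$ and integrate in $\delta$. An integration by parts in $u$ shows that the result is a parametrix, and a Neumann series yields $\gamma$. In \S 5 a single local estimate gives the regularity of both $\gamma$ and $w$.

\section{Assumptions and known results}

Give $X_i$ the weight $p_i$, where $p_0=2$ and $p_1=\dots=p_n=1$, $n\ge1$. For a word $I=(i_1,\dots,i_k)$ set $|I|=\sum p_{i_j}$ and
\[
X_I=X_{i_1}\cdots X_{i_k},\qquad X_{[I]}=[X_{i_1},[X_{i_2},\dots,X_{i_k}]\dots].
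\]
The letter $I$ may denote the empty word, with $X_\emptyset$ the identity. The letter $J$ always denotes a nonempty word with $|J|\le r$.

\bigskip\noindent\textbf{Assumptions A.} There are an integer $r\ge2$ and $\alpha\in(0,1]$, with $\alpha=1$ if $r=2$, such that $X_i$ has coefficients in $C^{r-p_i,\alpha}(\Omega)$, and the vectors $X_{[J]}(x)$ span $\R^p$ at each $x\in\Omega$.

\bigskip
In particular, $L^*\omega$ is a bounded function for $\omega\in C_0^\infty(\Omega)$, where $L^*$ is the transpose of $L$.

\begin{definition}
An absolutely continuous curve $x(\tau)$, $0\le\tau\le1$, is $\delta$-admissible if $\dot x=\sum_J\lambda_J(\tau)X_{[J]}(x)$ a.e., with $\lambda_J$ measurable and $|\lambda_J|\le\delta^{|J|}$. The distance $d(x,y)$ is the infimum of those $\delta$ for which a $\delta$-admissible curve joins $x$ to $y$, and $B(x,\delta)=\{y:d(x,y)<\delta\}$.
\end{definition}

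We write $|f|_{\beta,E}=\sup_{x\neq y\in E}|f(x)-f(y)|/d(x,y)^\beta$ and
\[
\|f\|_{C^\beta_X(E)}=\sup_E|f|+|f|_{\beta,E},\qquad
\|f\|_{C_X^{2,\beta}(E)}=\sum_{|I|\le2}\|X_If\|_{C_X^\beta(E)}.
\]
Derivatives are taken along integral curves, and $f\in C_X^2$ means that $X_If$ exists and is continuous for $|I|\le2$. Integration along these curves shows that if $f_\varepsilon\in C^1$, and $f_\varepsilon\to f$, $X_if_\varepsilon\to g$ locally uniformly, then $X_if=g$. On a kernel, the $X_i$ act in the first variable.

\bigskip\noindent\textbf{Reduction to $\R^p$.} Take Euclidean balls $D_1\Subset D_2\Subset\Omega$ centered at $x_0$. Multiply the $X_i$ by a function in $C_0^\infty(\Omega)$ equal to $1$ on $D_2$. Then add the fields $\theta\partial_{x_1},\dots,\theta\partial_{x_p}$, of weight one, where $\theta$ is smooth, vanishes on $D_1$ and equals $1$ outside $D_2$. Near $x_0$ this changes neither $L$ nor the balls of small radius. So we may assume that $n\ge2$, that $X_i\in C^{r-p_i,\alpha}(\R^p)$ with finite norm, and that
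\begin{equation}\label{span}
\sum_J\langle X_{[J]}(x),\xi\rangle^2\ge c|\xi|^2\qquad(x,\xi\in\R^p).
\end{equation}
The triangle inequality for $d$ follows by concatenating curves. The $X_{[J]}$ are bounded, and by (\ref{span}) a segment of length $\ell\le1$ is $C\ell^{1/r}$-admissible. Hence $d$ induces the Euclidean topology, and for $\delta\le1$
\begin{equation}\label{eucl}
\{y:|x-y|<c\delta^r\}\subset B(x,\delta)\subset\{y:|x-y|<C\delta\}.
\end{equation}

\medskip\noindent\textbf{Dependence of the constants.} The constants $c,C>0$ depend only on $p,n,r,\alpha$, the above norms, the constant in (\ref{span}), and the exponents in the statement at hand. The scale $\delta$ ranges in $(0,R]$. The number $R\le1/10$ will be decreased finitely many times, according to the same data.

\bigskip\noindent\textbf{Mollifiers.} Fix $\eta\in C_0^\infty(\R^p)$ with integral $1$ and vanishing moments of orders $1,\dots,r$. Put $v^\delta=v*\delta^{-p}\eta(\cdot/\delta)$. Affine functions are unchanged by this operation. For $v\in C^{k,\alpha}(\R^p)$, $0\le k\le r$, Taylor's formula gives the standard bounds
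\begin{gather}
|\nabla^j(v^\delta-v)|\le C\delta^{k+\alpha-j}\ \ (j\le k),\qquad
|\nabla^j\,\delta\partial_\delta v^\delta|\le C\delta^{k+\alpha-j}\ \ (j\ge0),\label{m1}\\
|\nabla v^\delta|\le C\delta^{\alpha-1},\qquad
\|v^\delta\|_{C^{m,\alpha}}\le C\delta^{-\max(m-k,0)}\ \ (m\ge0).\label{m2}
\end{gather}

\medskip\noindent\textbf{The free nilpotent group.} If $X_0\equiv0$, we delete the letter $0$ from all words and omit $Y_0$ below. Let $\mathbb A$ be the associative algebra with basis $\{e_I\}_{|I|\le r}$, in which $e_Ie_{I'}=e_{II'}$ if $|I|+|I'|\le r$, and $e_Ie_{I'}=0$ otherwise. The commutators $e_{[J]}$ span a nilpotent Lie algebra $\mathfrak g$, and $\mathbb G=\exp\mathfrak g\subset\mathbb A$ is a homogeneous group under the dilations $e_I\mapsto\lambda^{|I|}e_I$. Its homogeneous dimension $Q$ is at least $3$.

We identify $\mathbb G$ with $\mathfrak g$ through $\exp$, and $\mathfrak g$ with $\R^N$ through a basis chosen among the $e_{[J]}$. Thus $u=\sum u_Je_{[J]}$, the norm $|u|$ is Euclidean, and $du$ is a Haar measure. Write
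\[
\exp u=\sum_{|I|\le r}q_I(u)\,e_I .
\]
Here $q_\emptyset=1$, and $q_I$ is a polynomial, homogeneous of degree $|I|$ under the dilations. Let $Y_J$ be the right invariant field $g\mapsto e_{[J]}g$, and let $\D$ be the generator of the dilations, so that $\D q_I=|I|q_I$. For a vector field $W$ on $\mathbb G$ put $W^*b=-\operatorname{div}_u(bW)$. Then $Y_J^*=-Y_J$ and $\D^*=-\D-Q$. We denote by $\dirac_y$ the Dirac mass at $y$.

\begin{theorem}[Homogeneous fundamental solution]\label{Folland}
For $\mathcal L=\sum_{i=1}^nY_i^2-Y_0$ there is $\Gamma\in L^1_{loc}(\mathbb G)$, smooth off the origin and homogeneous of degree $2-Q$, such that $\mathcal L\Gamma=-\dirac_0$. If $Y_0$ is absent, then $\Gamma>0$ off the origin.
\end{theorem}

The first assertion is \cite[Thm.~2.1]{Fo}, which applies because $\mathcal L$ and its transpose are hypoelliptic \cite{H}. The second is \cite[Prop.~5.3.13]{BLU}. (The $Y_i$ are left invariant for the opposite product.)

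\section{Geometric estimates}

Let $v_I=X_I\,\mathrm{id}$, where $\mathrm{id}(x)=x$. For $1\le|I|\le r$ we have $v_I\in C^{r-|I|,\alpha}(\R^p;\R^p)$. Our basic object is the smooth map
\begin{equation}\label{Theta}
\Theta(x,\delta,u)=\sum_{|I|\le r}\delta^{|I|}q_I(u)\,v_I^\delta(x),\qquad x\in\R^p,\quad 0<\delta\le R,\quad |u|\le2 .
\end{equation}
Note that $\Theta(x,\delta,0)=x$.

\begin{definition}
A function $b(x,\delta,u)$ on this domain belongs to $\A^m$ if all its derivatives $\nabla_x^j\nabla_u^kb$ with $j\le m$ are jointly continuous and, for each $k$, the functions $x\mapsto(\nabla_u^kb)(\delta x,\delta,u)$ are bounded in $C^{m,\alpha}(\R^p)$, uniformly in $\delta$ and $u$.
\end{definition}

The class $\A^m$ is an algebra, stable under $\nabla_u$ and under inversion of functions bounded away from zero. It contains $\A^{m+1}$, $\delta\nabla_x\A^{m+1}$ and $C^{m,\alpha}(\R^p)$. It also contains $v^\delta$ for each bounded $v$.

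\begin{proposition}[Intertwining]\label{P:int}
For $R$ small, $u\mapsto\Theta(x,\delta,u)$ is a submersion, and $x\mapsto\Theta(x,\delta,u)$ is a diffeomorphism of $\R^p$ with Jacobian $1+O(\delta^\alpha)\in[\frac12,2]$. Moreover
\begin{equation}\label{err}
\delta^{|J|}X_{[J]}\Theta-Y_J\Theta\in\delta^{r+\alpha}\A^{r-|J|},
\end{equation}
and there are vector fields $S_J$ and $S$ in the variable $u$, with coefficients in $\A^{r-|J|}$ and $\A^0$ respectively, such that, with $W_J=Y_J+\delta^\alpha S_J$,
\begin{equation}\label{int}
\delta^{|J|}X_{[J]}\Theta=W_J\Theta,\qquad \delta\partial_\delta\Theta=(\D+\delta^\alpha S)\Theta .
\end{equation}
\end{proposition}

\begin{proof}
By (\ref{m2}), $\nabla_x\Theta=\mathrm{Id}+O(\delta^\alpha)$, which gives the assertion on $x\mapsto\Theta$.

Fix $J$ and let $m=r-|J|$. Let $v_{J,I}$ be the image of $e_{[J]}e_I$ under the linear map $e_{I'}\mapsto v_{I'}$. If $|I|\le m$, expanding the commutator gives $v_{J,I}=X_{[J]}v_I\in C^{m-|I|,\alpha}$. If $|I|>m$, then $v_{J,I}=0$. Since $\Theta$ is a linear function of $\exp u$,
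\begin{equation}\label{YT}
Y_J\Theta=\delta^{|J|}\sum_I\delta^{|I|}q_I\,v_{J,I}^\delta .
\end{equation}
Hence the left side of (\ref{err}) equals $\delta^{|J|}\sum_Iq_IF_I$, where
\[
F_I=\delta^{|I|}\big(X_{[J]}v_I^\delta-v_{J,I}^\delta\big).
\]
We claim that
\begin{equation}\label{FI}
\sup|F_I|\le C\delta^{m+\alpha},\qquad \|F_I\|_{C^{m,\alpha}}\le C .
\end{equation}
If $|I|\le m$, write $F_I=\delta^{|I|}\{X_{[J]}(v_I^\delta-v_I)+(v_{J,I}-v_{J,I}^\delta)\}$. By (\ref{m1}) the two terms contribute $O(\delta^{r-1+\alpha})$ and $O(\delta^{m+\alpha})$. If $|I|>m$, then $|F_I|\le C\delta^{|I|+\alpha-1}$ by (\ref{m2}). This proves the first bound. For the second, $X_{[J]}$ has $C^{m,\alpha}$ coefficients, and by (\ref{m2}) both $\nabla v_I^\delta$ and $v_{J,I}^\delta$ have $C^{m,\alpha}$ norm at most $C\delta^{-|I|}$.

By (\ref{FI}), the function $x\mapsto\delta^{-m-\alpha}F_I(\delta x)$ and the $\alpha$-H\"{o}lder seminorm of its $m$-th derivatives are uniformly bounded. Interpolation bounds the intermediate derivatives, so $F_I\in\delta^{m+\alpha}\A^m$. This is (\ref{err}). Also, by (\ref{m1}),
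\begin{equation}\label{err2}
\delta\partial_\delta\Theta-\D\Theta=\sum_I\delta^{|I|}q_I\,\delta\partial_\delta v_I^\delta\in\delta^{r+\alpha}\A^0 .
\end{equation}

Now let $M$ be the matrix with columns $\delta^{-|J|}Y_J\Theta$. By (\ref{YT}) its entries lie in every class $\A^k$, and its columns are $X_{[J]}(x)+O(\delta^\alpha)$. By (\ref{span}), $MM^T\ge c\,\mathrm{Id}$ for $R$ small. So $\Theta$ is a submersion in $u$. Given an $\R^p$-valued $h\in\A^k$, put $(g_J)=M^T(MM^T)^{-1}h$. The field $\sum_J\delta^{r-|J|}g_JY_J$ has coefficients in $\A^k$ and maps $\Theta$ to $\delta^rh$. Applying this to the expressions (\ref{err}) and (\ref{err2}), divided by $\delta^{r+\alpha}$, we obtain $S_J$ and $S$.
\end{proof}

\begin{lemma}\label{L:supp}
For every $t>0$ there is $s\in(0,1)$ such that, for $R$ small depending on $t$,
\[
d(x,\Theta(x,\delta,u))<t\delta\qquad\text{whenever }|u|\le s .
\]
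\end{lemma}

\begin{proof}
Let $|u|\le1$. By Peano's theorem there is a solution of $\dot x=\sum u_J\delta^{|J|}X_{[J]}(x)$ on $[0,1]$ with $x(0)=x$. It is $|u|^{1/r}\delta$-admissible. The curve $(1-\tau)u$ has velocity $-\sum u_JY_J$, so by (\ref{err})
\[
\frac{d}{d\tau}\Theta\big(x(\tau),\delta,(1-\tau)u\big)=\sum u_J\big(\delta^{|J|}X_{[J]}\Theta-Y_J\Theta\big)=O(\delta^{r+\alpha}).
\]
Thus $|\Theta(x,\delta,u)-x(1)|\le C\delta^{r+\alpha}$, and (\ref{eucl}) gives $d(x,\Theta(x,\delta,u))\le(|u|^{1/r}+C\delta^{\alpha/r})\delta$.
\end{proof}

For fixed $\delta$, $0<s\le2$ and a Borel set $E\subset\R^p$, let
\[
m_x^s(E)=\big|\{u:\ |u|<s,\ \Theta(x,\delta,u)\in E\}\big| .
\]
Fubini's theorem and the change of variables $x\mapsto\Theta$ give
\begin{equation}\label{avg}
cs^N|E|\le\int_{\R^p}m_x^s(E)\,dx\le Cs^N|E| .
\end{equation}
Fix $\Lambda\ge1$ such that $\sum_J(|W_J|+|\operatorname{div}_uW_J|)\le\Lambda$.

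\begin{lemma}[Comparison]\label{L:comp}
If $0<s\le1$ and $d(x,x')<s\delta/\Lambda$, then $m_x^s\le3\,m_{x'}^{2s}$.
\end{lemma}

\begin{proof}
Join $x$ to $x'$ by an $(s\delta/\Lambda)$-admissible curve, and consider the equation
\[
\dot u=-\sum_J\lambda_J(\tau)\,\delta^{-|J|}\,W_J(x(\tau),\delta,u).
\]
Its right side is measurable in $\tau$ and smooth in $u$, with length at most $s$ and divergence at most $1$ in absolute value. So its time one flow maps $\{|u|<s\}$ injectively into $\{|u|<2s\}$, with Jacobian at least $e^{-1}$. By (\ref{int}), $\Theta(x(\tau),\delta,u(\tau))$ is constant along each solution. The claim follows.
\end{proof}

\begin{theorem}[Volume estimates]\label{T:vol}
For $R$ small the following hold.
\begin{enumerate}
\item[(i)] $|B(x,2\sigma)|\le C|B(x,\sigma)|$ for $\sigma\le1/2$.
\item[(ii)] $m_x^1(E)\le C|E|/|B(x,\delta)|$.
\item[(iii)] Let $s\in(0,1)$ and $t=s/(4\Lambda)$. For $R$ small depending on $s$, we have $m_x^s(E)\ge c_s|E|/|B(x,\delta)|$ for all $E\subset B(x,t\delta)$.
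\end{enumerate}
\end{theorem}

\begin{proof}
Integrate Lemma~\ref{L:comp}, with $s=1$, over $x'\in B(x,\delta/\Lambda)$. By (\ref{avg}),
\begin{equation}\label{up}
|B(x,\delta/\Lambda)|\;m_x^1(E)\le C|E| .
\end{equation}
For $E=B(x,\delta/(2\Lambda))$, Lemma~\ref{L:supp} gives $m_x^1(E)\ge c$. This proves (i) for $\sigma\le R/(2\Lambda)$, and the remaining radii are covered by (\ref{eucl}). Now (ii) follows from (\ref{up}) and (i).

For (iii), choose $s'\le s/2$ as in Lemma~\ref{L:supp} for the given $t$. Then $m_{x'}^{s'}(E)=0$ unless $x'\in B(x,2t\delta)$. For such $x'$, Lemma~\ref{L:comp} gives $m_{x'}^{s'}(E)\le m_{x'}^{s/2}(E)\le3m_x^s(E)$. Integrating in $x'$ and using (\ref{avg}), we get $c_s|E|\le|B(x,2t\delta)|\,m_x^s(E)$.
\end{proof}

We shall use freely some consequences of (i). For $d(x,y)\le R/2$, the function $\phi_\nu(x,y)$ of (\ref{phi}) is comparable to $\phi_\nu(y,x)$ and is at least $c\,d(x,y)^\nu/|B(x,d(x,y))|$. It changes by a bounded factor if the lower limit of integration is multiplied by a fixed constant, as long as that limit stays below $R/2$.

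Next, for $\sigma\le R$ there is, by continuity, a point $z$ with $d(x,z)=2\sigma$. Then $B(z,\sigma)\subset B(x,3\sigma)\setminus B(x,\sigma)$, so $|B(x,3\sigma)|\ge(1+c)|B(x,\sigma)|$. Summing a geometric series, we get
\begin{equation}\label{phi0}
\phi_\alpha(x,y)\le\phi_0(x,y)\le C/|B(x,d(x,y))|\qquad(d(x,y)\le R/2).
\end{equation}

\begin{lemma}\label{L:conv}
For $\rho\le R/8$ let $\kappa=\sup_y\int_{B(y,4\rho)}\phi_\alpha(y,z)\,dz$. Then $\kappa\to0$ as $\rho\to0$. For $\nu>0$ and distinct $x,y\in B(x_0,2\rho)$,
\[
\int_{B(x_0,2\rho)}\phi_\nu(x,z)\,\phi_\alpha(z,y)\,dz\le C_\nu\,\kappa\,\phi_\nu(x,y),
\]
where $C_\nu$ does not depend on $\rho$.
\end{lemma}

\begin{proof}
By Fubini's theorem,
\begin{equation}\label{fub}
\int_{B(x,\sigma)}\phi_\nu(x,z)\,dz=\int_0^R\delta^{\nu-1}\frac{|B(x,\min(\sigma,\delta))|}{|B(x,\delta)|}\,d\delta .
\end{equation}
So (\ref{eucl}) gives $\kappa\le\int_0^R\delta^{\alpha-1}\min(1,C\rho^p\delta^{-rp})\,d\delta\to0$.

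Let $\sigma=d(x,y)$. Where $d(x,z)\ge\sigma/2$ we have $\phi_\nu(x,z)\le C\phi_\nu(x,y)$, and $\phi_\alpha(\cdot,y)$ has integral at most $C\kappa$. Where $d(x,z)<\sigma/2$ we have
\[
\phi_\alpha(z,y)\le C\phi_\alpha(y,x)\le\frac{C}{|B(y,\sigma)|}\int_{B(y,\sigma)}\phi_\alpha(y,z')\,dz'\le\frac{C\kappa}{|B(x,\sigma)|},
\]
while (\ref{fub}) equals $\sigma^\nu/\nu+|B(x,\sigma)|\phi_\nu(x,y)\le C_\nu|B(x,\sigma)|\phi_\nu(x,y)$.
\end{proof}

\section{The parametrix method}

Fix $s_0$ as in Lemma~\ref{L:supp} for $t=1$. An \emph{amplitude} is a function $b\in\A^0$ supported in $\{|u|\le s_0\}$. Its kernel $K_b$ is the density of the push-forward of $b\,du$ by $\Theta$:
\begin{equation}\label{K}
\int K_b(x,\delta,y)f(y)\,dy=\int b(x,\delta,u)\,f(\Theta(x,\delta,u))\,du .
\end{equation}
Since $\Theta$ is a smooth submersion in $u$, we can use a partition of unity and take $\Theta$ as part of local coordinates. This shows that $K_b$ exists and is continuous, that it is $C^1$ in $x$ if $b\in\A^1$, and that it is smooth if $b$ depends only on $u$. Put
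\[
k_\delta(x,y)=|B(x,\delta)|^{-1}\mathbf 1_{\{d(x,y)<\delta\}} .
\]
Then $\int k_\delta(x,y)\,dy=1$ and $\int k_\delta(x,y)\,dx\le C$.

\begin{proposition}[Properties of $K_b$]\label{P:K}
For every amplitude $b$,
\begin{gather}
|K_b(x,\delta,y)|\le C\sup|b|\;k_\delta(x,y),\label{K1}\\
|K_b(x,\delta,y)-K_b(x',\delta,y)|\le C_b\min\Big(1,\frac{d(x,x')}{\delta}\Big)^{\alpha}\big(k_\delta(x,y)+k_\delta(x',y)\big).\label{K2}
\end{gather}
If $b\in\A^1$, then
\begin{equation}\label{K3}
\delta^{|J|}X_{[J]}K_b=K_{b'},\qquad b'=\delta^{|J|}X_{[J]}b+W_J^*b .
\end{equation}
If $b$ depends only on $u$, then
\begin{equation}\label{K4}
\delta\partial_\delta K_b=K_{\D^*b+\delta^\alpha S^*b},\qquad \int K_b(x,\delta,y)\,dx=\int b\,du+O(\delta^\alpha).
\end{equation}
\end{proposition}

\begin{proof}
The bound (\ref{K1}) follows from the choice of $s_0$ and Theorem~\ref{T:vol}(ii). For (\ref{K3}) and the first formula in (\ref{K4}), differentiate (\ref{K}) with $f\in C_0^\infty$, use (\ref{int}), and integrate by parts in $u$. For the second formula in (\ref{K4}), integrate (\ref{K}) in $x$ and change variables by $x\mapsto\Theta$.

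By (\ref{K1}), it suffices to prove (\ref{K2}) when $0<t=d(x,x')\le\delta$. Fix $\delta$ and freeze the amplitude, setting $b_*(u)=b(x',\delta,u)$. Since $b\in\A^0$ and $|x-x'|\le Ct$, the argument for (\ref{K1}) gives
\[
|K_b(x,\delta,y)-K_{b_*}(x,\delta,y)|\le C(t/\delta)^\alpha/|B(x,\delta)| .
\]
Next integrate $\delta^{|J|}X_{[J]}K_{b_*}=K_{W_J^*b_*}$ along a $2t$-admissible curve from $x$ to $x'$. By (\ref{K1}) and doubling,
\[
|K_{b_*}(x,\delta,y)-K_{b_*}(x',\delta,y)|\le C(t/\delta)/|B(x,\delta)| .
\]
Finally, $K_{b_*}(x',\delta,y)=K_b(x',\delta,y)$, and the left side of (\ref{K2}) vanishes for $y\notin B(x,\delta)\cup B(x',\delta)$.
\end{proof}

We now choose two amplitudes. Let $\widetilde\Gamma\in C^\infty(\mathbb G)$ agree with $\Gamma$ for $|u|\ge s_0$, and set
\[
a=(\D+Q-2)\widetilde\Gamma,\qquad \psi=-\mathcal L\widetilde\Gamma .
\]
Both are supported in $\{|u|\le s_0\}$, by Theorem~\ref{Folland}. As $\widetilde\Gamma-\Gamma$ has compact support, $\mathcal L(\widetilde\Gamma-\Gamma)=\dirac_0-\psi$ has integral zero. Also, $\mathcal L\D=(\D+2)\mathcal L$ by homogeneity. Therefore
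\begin{equation}\label{apsi}
\int\psi\,du=1,\qquad \mathcal La=-(\D+Q)\psi=\D^*\psi .
\end{equation}

If $X_0\equiv0$, we take $\widetilde\Gamma=G(\Gamma)$. Here $G$ is smooth and concave, equals the identity on $[0,\sup_{|u|\ge s_0}\Gamma]$, and is eventually constant. Since $\Gamma(u)\to\infty$ as $u\to0$, this $\widetilde\Gamma$ is smooth. Moreover $a=(Q-2)(G(\Gamma)-\Gamma G'(\Gamma))$ is nonnegative, and positive near the origin. Theorem~\ref{T:vol}(iii) then provides $t_0>0$ such that, after a last decrease of $R$,
\begin{equation}\label{low}
K_a(x,\delta,y)\ge c\,|B(x,\delta)|^{-1}\mathbf 1_{\{d(x,y)<t_0\delta\}}\qquad(X_0\equiv0).
\end{equation}

From now on $R$ is fixed. The parametrix and its truncations are
\[
P(x,y)=\int_0^R\delta\,K_a(x,\delta,y)\,d\delta,\qquad P_\varepsilon(x,y)=\int_\varepsilon^R\delta\,K_a(x,\delta,y)\,d\delta .
\]

\begin{proposition}[Properties of $P$]\label{P:P}
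There are amplitudes $a_I$, $|I|\le2$, and $\zeta$ such that
\begin{gather}
\delta^{|I|}X_IK_a=K_{a_I},\qquad \int K_{a_I}(x,\delta,y)\,dy=0\quad(I\neq\emptyset),\label{aI}\\
LP_\varepsilon=-K_\psi(\cdot,\varepsilon,\cdot)+K_\psi(\cdot,R,\cdot)+\int_\varepsilon^R\delta^{\alpha-1}K_\zeta\,d\delta .\label{LPe}
\end{gather}
Let $Z=K_\psi(\cdot,R,\cdot)+\int_0^R\delta^{\alpha-1}K_\zeta\,d\delta$. Then $|P|\le C\phi_2$ and $|Z|\le C\phi_\alpha$ where $0<d(x,y)\le R/2$. For $\omega\in C_0^\infty(\R^p)$ and every $y$,
\begin{equation}\label{weak}
\int P(x,y)L^*\omega(x)\,dx=-\omega(y)+\int Z(x,y)\,\omega(x)\,dx .
\end{equation}
\end{proposition}

\begin{proof}
For $1\le i,j\le n$, the field $S_j$ has coefficients in $\A^{r-1}\subset\A^1$, and $S_0$ has coefficients in $\A^0$. So (\ref{K3}) gives the first formula in (\ref{aI}) with $a_\emptyset=a$ and
\begin{align*}
a_{(j)}&=W_j^*a\in-Y_ja+\delta^\alpha\A^1,\\
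a_{(i,j)}&=\delta X_ia_{(j)}+W_i^*a_{(j)}\in Y_iY_ja+\delta^\alpha\A^0,\\
a_{(0)}&=W_0^*a\in-Y_0a+\delta^\alpha\A^0 .
\end{align*}
The second formula holds because $\int K_a\,dy=\int a\,du$ does not depend on $x$.

Thus $\delta^2LK_a$ is the kernel of an amplitude in $\mathcal La+\delta^\alpha\A^0$. By (\ref{K4}) and (\ref{apsi}), the same is true of $\delta\partial_\delta K_\psi$. Hence, for some amplitude $\zeta$,
\[
\delta^2LK_a=\delta\partial_\delta K_\psi+\delta^\alpha K_\zeta .
\]
Integrating against $d\delta/\delta$ gives (\ref{LPe}). The bounds on $P$ and $Z$ follow from (\ref{K1}).

To get (\ref{weak}), test (\ref{LPe}) against $\omega$ and let $\varepsilon\to0$. The integrals over $\delta$ converge in $L^1(dx)$ by (\ref{K1}), and $\int K_\psi(x,\varepsilon,y)\omega(x)\,dx\to\omega(y)$ by (\ref{K1}), (\ref{K4}) and (\ref{apsi}).
\end{proof}

For a finite signed measure $\mu$, with total variation $\|\mu\|$, write $P\mu(x)=\int P(x,y)\,d\mu(y)$, and similarly for the other kernels. For $\rho\le R/8$ let $U=B(x_0,\rho)$ and $U_1=B(x_0,2\rho)$. Let $\chi$, with values in $[0,1]$, be Lipschitz with respect to $d$, equal to $1$ on $U$ and to $0$ outside $U_1$. For $y\in U_1$ and $x\ne y$ define
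\[
Z_1(x,y)=\chi(x)Z(x,y),\qquad Z_{j+1}(x,y)=\int_{U_1}Z_1(x,z)Z_j(z,y)\,dz,\qquad \Phi=\sum_{j\ge1}Z_j .
\]
These functions vanish for $x\notin U_1$.

\begin{proposition}[Properties of $\Phi$]\label{P:Phi}
For $\rho$ small, the series converges and $|\Phi|\le C\phi_\alpha$ on $U_1\times U_1$, with $C$ independent of $\rho$. The measures $\mu_y=\dirac_y+\Phi(x,y)\,dx$ satisfy $\|\mu_y\|\le C$ and
\begin{equation}\label{inteq}
\Phi(x,y)=\chi(x)\,Z\mu_y(x)\qquad(x\ne y).
\end{equation}
The map $y\mapsto\Phi(\cdot,y)$ is continuous from $U_1$ to $L^1(U_1)$.
\end{proposition}

\begin{proof}
Lemma~\ref{L:conv} with $\nu=\alpha$ gives $|Z_j|\le C(C\kappa)^{j-1}\phi_\alpha$. Choose $\rho$ so that $C\kappa\le1/2$. Convergence, the bounds and (\ref{inteq}) follow.

Truncating the integral defining $Z$ at $\delta=\varepsilon$ produces a continuous kernel, with an error $O(\varepsilon^\alpha)$ in $L^1(dx)$, uniformly in $y$. So $y\mapsto Z_1(\cdot,y)$ is continuous in $L^1$. The kernel $Z_1$ defines a bounded operator on $L^1(U_1)$, so the same holds for each $Z_j$. The series converges in $L^1$ uniformly in $y$.
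\end{proof}

\begin{theorem}[Existence of the fundamental solution]\label{T1}
Under Assumptions A, for $\rho$ small, the function
\[
\gamma(x,y)=P\mu_y(x)=P(x,y)+\int_{U_1}P(x,z)\Phi(z,y)\,dz\qquad(x,y\in U,\ x\ne y)
\]
satisfies $|\gamma|\le C\phi_2$ and
\[
\int_U\gamma(x,y)L^*\omega(x)\,dx=-\omega(y)\qquad(\omega\in C_0^\infty(U),\ y\in U).
\]
If $X_0\equiv0$, then also $\gamma\ge c\phi_2>0$.
\end{theorem}

\begin{proof}
Lemma~\ref{L:conv} with $\nu=2$ gives $|\gamma-P|\le C\kappa\phi_2$, and hence the upper bound. If $X_0\equiv0$ and $d(x,y)\le t_0R/2$, then (\ref{low}) gives
\[
P(x,y)\ge c\int_{d(x,y)/t_0}^R\frac{\delta\,d\delta}{|B(x,\delta)|}\ge c\,\phi_2(x,y).
\]
So $\gamma\ge c\phi_2$ for $\rho$ small. Finally, integrate (\ref{weak}) against $\mu_y$:
\[
\int\gamma(x,y)L^*\omega(x)\,dx=-\omega(y)+\int\big(Z\mu_y(x)-\Phi(x,y)\big)\,\omega(x)\,dx .
\]
The last integral vanishes by (\ref{inteq}), because $\chi=1$ on $U$.
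\end{proof}

\section{Regularity of the fundamental solution and local solvability}

From now on $\rho$ is fixed, and we still assume only Assumptions A. Both theorems of this section follow from the next lemma.

\subsection{A local estimate}

\begin{lemma}\label{L:loc}
Let $0<\beta<\alpha$, $\sigma\le R/2$, $B=B(\bar x,\sigma)$ and $B'=B(\bar x,\sigma/2)$. Let $\mu$ be a finite signed measure which equals $F\,dx$ on $B$, and put
\[
H_0=\frac{\|\mu\|}{|B|}+\sup_B|F|,\qquad H_\beta=H_0+\sigma^\beta|F|_{\beta,B}.
\]
\begin{enumerate}
\item[(i)] If $H_0<\infty$, then $\|Z\mu\|_{C_X^\beta(B')}\le CH_0$.
\item[(ii)] If $H_\beta<\infty$, then $P\mu\in C_X^2(B')$ and $LP\mu=-F+Z\mu$ in $B'$. For $|I|\le2$ and $\varepsilon\le\sigma/2$,
\begin{gather}
\sup_{B'}|X_IP\mu|\le CH_\beta\,|B|\int_\sigma^R\frac{\delta^{1-|I|}}{|B(\bar x,\delta)|}\,d\delta,\qquad
|X_IP\mu|_{\beta,B'}\le CH_\beta\,\sigma^{-\beta},\label{loc1}\\
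\sup_{B'}|X_IP\mu-X_IP_\varepsilon\mu|\le CH_\beta(\varepsilon/\sigma)^\beta .\label{loc2}
\end{gather}
\end{enumerate}
\end{lemma}

\begin{proof}
For an amplitude $b$ let $h_\delta(x)=\int K_b(x,\delta,y)\,d\mu(y)$. Let $x,x'\in B'$ and $t=d(x,x')$. If $\delta\le\sigma/2$, then $B(x,\delta)\subset B$, so $k_\delta|\mu|(x)\le\sup_B|F|$. If $\delta\ge\sigma/2$, doubling gives
\begin{equation}\label{big}
k_\delta|\mu|(x)\le C\|\mu\|/|B(\bar x,\delta)|\le CH_0 .
\end{equation}
Hence by (\ref{K1}) and (\ref{K2}), for every $\delta$,
\begin{equation}\label{h1}
|h_\delta(x)|\le CH_0,\qquad |h_\delta(x)-h_\delta(x')|\le CH_0\min(1,t/\delta)^\alpha .
\end{equation}
Since $\min(1,t/\delta)^\alpha\le(t/\delta)^\beta$, it follows that
\begin{equation}\label{h2}
\Big\|\int_0^R\delta^{\nu-1}h_\delta\,d\delta\Big\|_{C_X^\beta(B')}\le CH_0\qquad(\nu\ge\alpha).
\end{equation}
Together with (\ref{h1}) at $\delta=R$, this proves (i).

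Suppose now that $H_\beta<\infty$ and $\int K_b\,dy=0$. We claim that, for every $\delta$,
\begin{equation}\label{h3}
|h_\delta(x)|\le CH_\beta(\delta/\sigma)^\beta,\qquad
|h_\delta(x)-h_\delta(x')|\le CH_\beta(\delta/\sigma)^\beta\min(1,t/\delta)^\alpha .
\end{equation}
For $\delta\ge\sigma/2$ this follows from (\ref{h1}). For $\delta<\sigma/2$ we may replace $F(y)$ by $F(y)-F(x)$ in the integrals defining $h_\delta(x)$ and $h_\delta(x')$. Then (\ref{K1}) gives the first bound, and hence the second when $t>\delta$. When $t\le\delta$, only points $y\in B\cap B(x,2\delta)$ contribute, and (\ref{K2}) gives the second bound.

By (\ref{aI}), $X_IP_\varepsilon\mu=\int_\varepsilon^R\delta^{1-|I|}h_\delta\,d\delta$ with $b=a_I$. Use (\ref{h1}) if $|I|\le1$ and (\ref{h3}) if $|I|=2$. In both cases, on $B'$,
\[
\int_0^\varepsilon\delta^{1-|I|}|h_\delta|\,d\delta\le CH_\beta\,\sigma^{2-|I|}(\varepsilon/\sigma)^\beta\qquad(\varepsilon\le\sigma/2).
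\]
So the functions $X_IP_\varepsilon\mu$ converge uniformly on $B'$. As $P_\varepsilon\mu$ is smooth, we get $P\mu\in C_X^2(B')$ and (\ref{loc2}). The same bound with $\varepsilon=\sigma/2$, together with the first inequality in (\ref{big}) for $\delta\ge\sigma/2$, gives the first estimate in (\ref{loc1}). The second follows from (\ref{h2}) if $|I|\le1$. If $|I|=2$ it follows from (\ref{h3}), because
\[
\int_0^\infty\delta^{\beta-1}\min(1,t/\delta)^\alpha\,d\delta=\Big(\frac1\beta+\frac1{\alpha-\beta}\Big)t^\beta .
\]
Finally, integrate (\ref{LPe}) against $\mu$ and let $\varepsilon\to0$. Since $\int K_\psi\,dy=1$, we have $\int K_\psi(x,\varepsilon,y)F(y)\,dy\to F(x)$. Therefore $LP\mu=-F+Z\mu$.
\end{proof}

\subsection{Derivatives of the fundamental solution}

\begin{theorem}[Derivatives of $\gamma$]\label{T2}
Let $0<\beta<\alpha$. For each $y\in U$ we have $\gamma(\cdot,y)\in C^{2,\beta}_{X,loc}(U\setminus\{y\})$ and $L\gamma(\cdot,y)=0$ in $U\setminus\{y\}$. The functions $X_I\gamma$, $|I|\le2$, are jointly continuous in $U\times U$ off the diagonal. For $1\le i,j\le n$,
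\begin{equation}\label{size}
|X_i\gamma(x,y)|\le C\phi_1(x,y),\qquad |X_iX_j\gamma(x,y)|+|X_0\gamma(x,y)|\le\frac{C}{|B(x,d(x,y))|}.
\end{equation}
If $|I|=2$ and $x_1,x_2,y\in U$ satisfy $d(x_1,y)\ge2d(x_1,x_2)>0$, then
\begin{equation}\label{hold}
|X_I\gamma(x_1,y)-X_I\gamma(x_2,y)|\le C\Big(\frac{d(x_1,x_2)}{d(x_1,y)}\Big)^\beta\frac1{|B(x_1,d(x_1,y))|}.
\end{equation}
\end{theorem}

\begin{proof}
Fix $\bar x\ne y$ in $U$, and let $\ell=d(\bar x,y)$ and $V=|B(\bar x,\ell)|$. On $B(\bar x,\ell/2)$ the measure $\mu_y$ has density $\Phi(\cdot,y)$, which is bounded by $C/V$ because of Proposition~\ref{P:Phi} and (\ref{phi0}). So $H_0\le C/V$ for this ball. By Lemma~\ref{L:loc}(i) and (\ref{inteq}), the norm of $\Phi(\cdot,y)=\chi Z\mu_y$ in $C_X^\beta(B(\bar x,\ell/4))$ is at most $C/V$.

Hence Lemma~\ref{L:loc}(ii) applies with $\sigma=\ell/4$ and $H_\beta\le C/V$. It gives the stated regularity of $\gamma(\cdot,y)$, the equation $L\gamma=-\Phi+Z\mu_y=0$ in $U\setminus\{y\}$, and
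\[
|X_I\gamma(\bar x,y)|\le C\phi_{2-|I|}(\bar x,y),\qquad |X_I\gamma(\cdot,y)|_{\beta,\,U\cap B(\bar x,\ell/8)}\le C\ell^{-\beta}/V .
\]
The first bound and (\ref{phi0}) give (\ref{size}). The second gives (\ref{hold}) when $d(x_1,x_2)<d(x_1,y)/8$. Otherwise (\ref{hold}) follows from (\ref{size}) at $x_1$ and $x_2$, and doubling.

For fixed $\varepsilon$, the function $X_IP_\varepsilon\mu_y(x)$ is jointly continuous, since $X_IP_\varepsilon$ is continuous and $y\mapsto\Phi(\cdot,y)$ is continuous in $L^1(U_1)$. By (\ref{loc2}) it converges to $X_I\gamma(x,y)$ locally uniformly off the diagonal. So $X_I\gamma$ is jointly continuous there.
\end{proof}

\begin{remark}
\upshape The bounds by $\phi_2$ and $\phi_1$ are those of \cite[Thm.~4.8]{BBMP}. As in that paper, they can be restated with the volume formula of \cite{BBP}: locally uniformly in $x$, and for small $\delta$, $|B(x,\delta)|$ is comparable to
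\[
\sum_{J_1,\dots,J_p}\big|\det\big(X_{[J_1]}(x),\dots,X_{[J_p]}(x)\big)\big|\,\delta^{|J_1|+\dots+|J_p|}.
\]
All exponents here are at least $p$, so $\phi_\nu(x,y)\le C\,d(x,y)^\nu/|B(x,d(x,y))|$ for $\nu<p$. This gives the power form of the bound on $\gamma$ for $p\ge3$, and on $X_i\gamma$ for $p\ge2$. For $p=2$ the power form of the bound on $\gamma$ already fails for the Laplacian. The volume formula is not used in any of our proofs.
\end{remark}

\subsection{Local solvability and H\"{o}lder estimates}

\begin{theorem}[Local solvability]\label{T3}
Let $\beta>0$ and $f\in C_X^\beta(U)$. Then
\[
w(x)=-\int_U\gamma(x,y)f(y)\,dy
\]
belongs to $C_X^2(U)$ and solves $Lw=f$ in $U$. If $\beta<\alpha$, then for every $U'\Subset U$
\[
\|w\|_{C_X^{2,\beta}(U')}\le C_{U'}\|f\|_{C_X^\beta(U)} .
\]
If $X_0\equiv0$ and $f\le0$, then $w\ge0$.
\end{theorem}

\begin{proof}
Lowering $\beta$ if necessary, we may assume that $\beta<\alpha$ and $\|f\|_{C_X^\beta(U)}\le1$. Let
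\[
g(x)=\int_U\Phi(x,y)f(y)\,dy,\qquad \mu=(f\mathbf 1_U+g)\,dx .
\]
By Proposition~\ref{P:Phi}, $g$ is bounded by $C$ and vanishes outside $U_1$. By Fubini's theorem and (\ref{inteq}), $w=-P\mu$ and $g=Z\mu$ in $U$.

Given $U'\Subset U$, choose $\sigma\le R/2$ such that $B(\bar x,\sigma)\subset U$ for all $\bar x\in U'$. Lemma~\ref{L:loc}(i) bounds $g$ in $C_X^\beta(B(\bar x,\sigma/2))$. Lemma~\ref{L:loc}(ii), applied on this smaller ball, then shows that $w$ is of class $C^2_X$ in $B(\bar x,\sigma/4)$, where
\[
Lw=f+g-Z\mu=f,\qquad \|w\|_{C_X^{2,\beta}(B(\bar x,\sigma/4))}\le C_\sigma .
\]
For two points of $U'$ at distance at least $\sigma/4$, the H\"{o}lder quotients are controlled by the sup norms. This gives the estimate on $U'$. The last assertion follows from the positivity of $\gamma$ in Theorem~\ref{T1}.
\end{proof}

\begin{thebibliography}{BBMP}

\bibitem[AMY]{AMY} I. Androulidakis, O. Mohsen, R. Yuncken, A pseudodifferential calculus for maximally hypoelliptic operators and the Helffer--Nourrigat conjecture, arXiv:2201.12060.

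\bibitem[BLU]{BLU} A. Bonfiglioli, E. Lanconelli, F. Uguzzoni, \emph{Stratified Lie groups and potential theory for their sub-Laplacians}, Springer, 2007.

\bibitem[BBMP]{BBMP} M. Bramanti, L. Brandolini, M. Manfredini, M. Pedroni, Fundamental solutions and local solvability for nonsmooth H\"{o}rmander's operators, Mem. Amer. Math. Soc. 249 (2017), no. 1182; arXiv:1305.3398.

\bibitem[BBP]{BBP} M. Bramanti, L. Brandolini, M. Pedroni, Basic properties of nonsmooth H\"{o}rmander's vector fields and Poincar\'{e}'s inequality, Forum Math. 25 (2013), 703--769.

\bibitem[BBP2]{BBP2} M. Bramanti, L. Brandolini, M. Pedroni, On the lifting and approximation theorem for nonsmooth vector fields, Indiana Univ. Math. J. 59 (2010), 2093--2138.

\bibitem[BZ]{BZ} M. Bramanti, M. Zhu, Local real analysis in locally homogeneous spaces, Manuscripta Math. 138 (2012), 477--528.

\bibitem[CNSW]{CNSW} M. Christ, A. Nagel, E. M. Stein, S. Wainger, Singular and maximal Radon transforms: analysis and geometry, Ann. of Math. 150 (1999), 489--577.

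\bibitem[DS]{DS} C. Debord, G. Skandalis, Adiabatic groupoid, crossed product by $\R_+^*$ and pseudodifferential calculus, Adv. Math. 257 (2014), 66--91.

\bibitem[Fo]{Fo} G. B. Folland, Subelliptic estimates and function spaces on nilpotent Lie groups, Ark. Mat. 13 (1975), 161--207.

\bibitem[GOT]{GOT} X. Geng, C. Ouyang, S. Tindel, Precise local estimates for differential equations driven by fractional Brownian motion: hypoelliptic case, arXiv:2008.01229.

\bibitem[H]{H} L. H\"{o}rmander, Hypoelliptic second order differential equations, Acta Math. 119 (1967), 147--171.

\bibitem[KS]{KS} S. Kusuoka, D. Stroock, Applications of the Malliavin calculus, Part III, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 34 (1987), 391--442.

\bibitem[Le]{Le} E. E. Levi, Sulle equazioni lineari totalmente ellittiche alle derivate parziali, Rend. Circ. Mat. Palermo 24 (1907), 275--317.

\bibitem[MM]{MM} A. Montanari, D. Morbidelli, Nonsmooth H\"{o}rmander vector fields and their control balls, Trans. Amer. Math. Soc. 364 (2012), 2339--2375.

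\bibitem[NSW]{NSW} A. Nagel, E. M. Stein, S. Wainger, Balls and metrics defined by vector fields I: Basic properties, Acta Math. 155 (1985), 103--147.

\bibitem[RS]{RS} L. P. Rothschild, E. M. Stein, Hypoelliptic differential operators and nilpotent groups, Acta Math. 137 (1976), 247--320.

\bibitem[T]{T} M. E. Taylor, \emph{Pseudodifferential operators and nonlinear PDE}, Birkh\"{a}user, 1991.

\end{thebibliography}

\end{document}
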